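\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Pointwise gradient estimates for singular quasilinear equations without excess decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the pointwise gradient estimate of Nguyen and Phuc for the $p$-Laplace type equation $-\operatorname{div}(A(x,\nabla u))=\mu$, $\frac{3n-2}{2n-1}<p\leq 2-\frac1n$, and of its Riesz potential refinement due to Dong and Zhu. The proof uses no $C^{1,\alpha}$ estimate and no decay of oscillations. Instead, the local boundedness of subsolutions of linear equations is used to show that a quantity equivalent to the $L^{2-p}$ average of the gradient is almost monotone in the radius.
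\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^n$, $n\geq 2$, be bounded and open, and let $\mu$ be a finite signed measure in $\Omega$. We study distributional solutions $u\in W^{1,p}_{\rm loc}(\Omega)$ of
\begin{equation}\label{eq}
-\operatorname{div}(A(x,\nabla u))=\mu,
\end{equation}
with the aim of giving a simple proof of the bound for $|\nabla u(x)|$ by a potential of $\mu$. The field $A:\mathbb{R}^n\times\mathbb{R}^n\to\mathbb{R}^n$ is continuous, and is $C^1$ in $\xi$ for $\xi\neq0$. For some $1<p<2$, $\Lambda\geq1$ and $s\geq0$ it satisfies
\begin{gather}
|A(x,\xi)|\leq\Lambda(s^2+|\xi|^2)^{(p-1)/2},\qquad |D_\xi A(x,\xi)|\leq\Lambda(s^2+|\xi|^2)^{(p-2)/2},\label{growth}\\
\langle D_\xi A(x,\xi)\eta,\eta\rangle\geq\Lambda^{-1}(s^2+|\xi|^2)^{(p-2)/2}|\eta|^2,\label{ellip}\\
|A(x,\xi)-A(y,\xi)|\leq\Lambda\,\omega(|x-y|)(s^2+|\xi|^2)^{(p-1)/2}\label{cont}
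\end{gather}
for all $x,y,\eta$ and all $\xi\ne0$, where $\omega:[0,\infty)\to[0,1]$ is non-decreasing. The basic example is the $p$-Laplace equation $-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\mu$. The relevant potentials are the truncated Riesz and Wolff potentials
$$
{\bf I}_1^R(|\mu|)(x)=\int_0^R\frac{|\mu|(B_t(x))}{t^{n-1}}\frac{dt}{t},\qquad
{\bf P}_\gamma^R(|\mu|)(x)=\int_0^R\Big(\frac{|\mu|(B_t(x))}{t^{n-1}}\Big)^{\gamma}\frac{dt}{t}.
$$

Gradient bounds by ${\bf I}_1^R(|\mu|)$ were found by Mingione \cite{Mi} for $p=2$, by Duzaar and Mingione \cite{DM} for $2-\frac1n<p<2$, and by Kuusi and Mingione \cite{KM} for $p>2$. When $p\leq2-\frac1n$ the gradient of the fundamental solution is not locally integrable, and one has to work with exponents below $1$. The first estimate in this range is the main theorem of Nguyen and Phuc \cite[Theorem 1.1]{NP}.

\begin{theorem}\label{main}
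Let $\frac{3n-2}{2n-1}<p\leq2-\frac1n$ and $\gamma_0\in\big(\frac{n}{2n-1},\frac{n(p-1)}{n-1}\big)$. Assume \eqref{growth}--\eqref{cont} and
$D:=\int_0^1\omega(t)^{\gamma_0}\frac{dt}{t}<\infty$. If $u\in C^1(\Omega)$ solves \eqref{eq} and $B_R(x)\subset\Omega$, $R\leq1$, then
\begin{equation}\label{wolff}
|\nabla u(x)|\leq C\left\{\Big[{\bf P}^R_{\gamma_0}(|\mu|)(x)\Big]^{\frac{1}{\gamma_0(p-1)}}+\Big(\fint_{B_R(x)}(|\nabla u|+s)^{\gamma_0}\Big)^{\frac1{\gamma_0}}\right\}
\end{equation}
with $C=C(n,p,\Lambda,D,\gamma_0)$. For $R>1$ the same holds with $CR^c$ in place of $C$, where $c=c(n,p,\Lambda)$.
\end{theorem}

In \cite{NP} it is also assumed that $D_\xi A$ satisfies a H\"older condition in $\xi$, which we do not need. The statement printed there does not single out the case $R>1$. For such radii, however, the constant has to depend on $R$ or on ${\rm diam}(\Omega)$; Remark \ref{large} gives an example.

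Theorem \ref{main} will follow in a few lines from the stronger estimate below. Apart from the explicit dependence on $\omega$, this is a theorem of Dong and Zhu \cite[Theorem 1.1]{DZ}.

\begin{theorem}\label{riesz}
Let $\frac{3n-2}{2n-1}<p<2$, assume \eqref{growth}--\eqref{cont}, and let $u\in W^{1,p}_{\rm loc}(\Omega)$ solve \eqref{eq}. If $x$ is a Lebesgue point of $\nabla u$, $B_R(x)\subset\Omega$, and $D_R:=\int_0^R\omega(t)\frac{dt}{t}<\infty$, then
$$
|\nabla u(x)|\leq Ce^{CD_R}\left\{\Big[{\bf I}^R_1(|\mu|)(x)\Big]^{\frac1{p-1}}+\Big(\fint_{B_R(x)}(|\nabla u|+s)^{2-p}\Big)^{\frac1{2-p}}\right\}
$$
with $C=C(n,p,\Lambda)$.
\end{theorem}

The earlier proofs follow a mean oscillation of the gradient through a sequence of shrinking balls. They therefore need a sharp, Campanato type form of the $C^{1,\alpha}$ estimate for the homogeneous equation. In \cite{NP} this is Theorem 1.2, whose proof is the longest part of that paper. The proof in \cite{DZ}, the simplest one we know of, quotes an $L^p$ version of such an estimate and lowers its exponent by a further iteration. Decay of oscillations is also the basis of the extension to all $p>1$ in \cite{NP23} and of the recent papers \cite{Ba,LZ,XZ}.

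We do not estimate oscillations at all. In their place we use the following mean value inequality, which is proved in less than a page.

\begin{theorem}\label{mean}
Let $1<p<2$, $\sigma>0$, $L\geq1$, and let $A_0\in C^\infty(\mathbb{R}^n;\mathbb{R}^n)$ satisfy, for all $\xi,\eta\in\mathbb{R}^n$,
\begin{equation}\label{A0}
\begin{gathered}
|A_0(\xi)|\leq L(\sigma+|\xi|)^{p-1},\qquad |DA_0(\xi)|\leq L(\sigma+|\xi|)^{p-2},\\
\langle DA_0(\xi)\eta,\eta\rangle\geq L^{-1}(\sigma+|\xi|)^{p-2}|\eta|^2.
\end{gathered}
\end{equation}
Let $0<q\leq1$. There is $C_0=C_0(n,L,q)\geq1$ such that every solution $v\in W^{1,p}(B_r)$ of $\operatorname{div}A_0(\nabla v)=0$ in a ball $B_r$ satisfies
\begin{equation}\label{mv}
\|\nabla v\|_{L^\infty(B_{r/2})}\leq k+C_0\Big(\fint_{B_r}(|\nabla v|-k)_+^q\Big)^{\frac1q}\qquad\text{for all }k\geq0.
\end{equation}
\end{theorem}

For $k=0$ this is the usual Lipschitz estimate. That estimate cannot be iterated, because each step loses a factor $C_0$. In \eqref{mv}, however, the coefficient of $k$ is exactly $1$. This suggests measuring $\nabla u$ on $B_r$ by
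$$
N(r)=\inf_{k\geq s}\Big\{k+K\Big(\fint_{B_r}(|\nabla u|-k)_+^q\Big)^{\frac1q}\Big\},\qquad q=2-p,
$$
where $K$ is a fixed large constant. This quantity is comparable to the $L^q$ average of $|\nabla u|+s$, but for it the loss disappears. We shall show that
$$
N(r/4)^{p-1}\leq(1+C\omega(r))N(r)^{p-1}+C\,\frac{|\mu|(B_r)}{r^{n-1}},
$$
and Theorem \ref{riesz} is obtained by iterating this linear inequality.

The contribution of this note is the use of \eqref{mv} and of $N$. Several of the ingredients are old. The subsolution behind \eqref{mv} comes from Bernstein's method; see \cite{Uh} and also \cite[Section 2]{NP}. Raising a truncation level from one ball to the next is the method of De Giorgi, in the form given to it by Kilpel\"ainen and Mal\'y \cite{KiMa}. It was applied to gradients in \cite{Mi} (for $p=2$) and \cite{DFM} by means of fractional Caccioppoli inequalities, and in \cite{DMlip} by differentiating the inhomogeneous equation. Of these, \cite{Mi} is the closest in spirit to our argument. For $s=0$, $N$ is Peetre's $K$-functional for the pair $(L^\infty,L^q)$. The two-step comparison in Section \ref{interior} is that of \cite{DM,NP,DZ}, and we prove all the estimates it requires.

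Beyond Sobolev inequalities and the solvability of monotone Dirichlet problems, we quote only the two textbook facts stated at the start of Section \ref{homog}. The oscillation estimate and the boundary estimate of \cite{NP} are neither used nor reproved here.

\section{Mean value estimates for the homogeneous equation}\label{homog}

Theorem \ref{mean} rests on two classical results. The first is purely qualitative and serves only to justify differentiating the equation.

\medskip
\noindent({\bf F1}) (\cite[Chapter 8]{Giu}, \cite{To}). If $A_0$ is smooth and satisfies \eqref{A0} with $\sigma>0$, then every $W^{1,p}$ solution of $\operatorname{div}A_0(\nabla v)=0$ belongs to $W^{1,\infty}_{\rm loc}\cap W^{2,2}_{\rm loc}$.

\medskip
\noindent({\bf F2}) (De Giorgi and Moser; \cite[Theorem 4.1]{HL}). Let $a(x)$ be a measurable matrix, not necessarily symmetric, with $|a|\leq L$ and $\langle a\eta,\eta\rangle\geq L^{-1}|\eta|^2$. Let $f\in W^{1,2}_{\rm loc}(B_r)$ satisfy $\int\langle a\nabla f,\nabla\varphi\rangle\leq0$ for all nonnegative $\varphi\in C_0^\infty(B_r)$. Then for every $\theta>0$,
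$$
\|f_+\|_{L^\infty(B_{r/2})}\leq C(n,L,\theta)\Big(\fint_{B_r}f_+^\theta\Big)^{\frac1\theta}.
$$

\begin{proof}[Proof of Theorem \ref{mean}]
Write $v_l=\partial v/\partial x_l$ and set
$$
\Psi(t)=\int_0^t(\sigma+\tau)^{p-2}\tau\,d\tau,\qquad H=\Psi(|\nabla v|),\qquad a=(\sigma+|\nabla v|)^{2-p}DA_0(\nabla v).
$$
By \eqref{A0}, the matrix $a$ is as in ({\bf F2}). By ({\bf F1}), $H\in W^{1,2}_{\rm loc}(B_r)$ with $\nabla H=(\sigma+|\nabla v|)^{p-2}\sum_lv_l\nabla v_l$, and $\operatorname{div}(DA_0(\nabla v)\nabla v_l)=0$ for each $l$. Test this equation with $\varphi v_l$, where $0\leq\varphi\in C_0^\infty(B_r)$, and sum over $l$. The result is
\begin{equation}\label{sub}
\int\langle a\nabla H,\nabla\varphi\rangle=-\sum_l\int\varphi\,\langle DA_0(\nabla v)\nabla v_l,\nabla v_l\rangle\leq0.
\end{equation}

Fix $k\geq0$ and put
$$
z=(|\nabla v|-k)_+,\qquad E=\Big(\fint_{B_r}z^q\Big)^{\frac1q},\qquad \Phi(t)=\Psi(k+t)-\Psi(k).
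$$
Then $(H-\Psi(k))_+=\Phi(z)$, and we may assume $E>0$. Since $1<p<2$, the function $\Phi'(t)=(\sigma+k+t)^{p-2}(k+t)$ increases while $\Phi'(t)/t$ decreases. As $\Phi(0)=0$, it follows that
$$
\lambda\Phi(t)\leq\Phi(\lambda t)\leq\lambda^2\Phi(t)\qquad\text{for }\lambda\geq1,\ t\geq0.
$$
In particular $\Phi(z)\leq\Phi(E+z)\leq(1+z/E)^2\Phi(E)$. By \eqref{sub} we may apply ({\bf F2}) to $f=H-\Psi(k)$ with $\theta=q/2$. Since $\fint_{B_r}(1+z/E)^q\leq2$, we get, a.e. in $B_{r/2}$,
$$
\Phi(z)\leq C\,\Phi(E)\Big(\fint_{B_r}(1+z/E)^q\Big)^{\frac2q}\leq C_0\Phi(E)\leq\Phi(C_0E).
$$
As $\Phi$ is strictly increasing, $z\leq C_0E$ a.e. in $B_{r/2}$. This is \eqref{mv}.
\end{proof}

\section{Interior pointwise gradient estimates}\label{interior}

We now prove Theorems \ref{riesz} and \ref{main}. Let $p$, $A$ and $u$ be as in Theorem \ref{riesz}. Balls $B_\rho$ are centered at a fixed point $x_0\in\Omega$, and constants depend only on $n,p,\Lambda$ unless we say otherwise. We write
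$$
q=2-p,\qquad m(\rho)=\frac{|\mu|(B_\rho)}{\rho^{n-1}},\qquad \|f\|_{t,B}=\Big(\fint_B|f|^t\Big)^{\frac1t}.
$$
The condition $\frac{3n-2}{2n-1}<p<2$ says exactly that $0<q<\frac{n}{2n-1}$.

Three elementary facts will be used. First,
\begin{equation}\label{quasi}
\|f+g\|_{q,B}\leq2^{1/q}\big(\|f\|_{q,B}+\|g\|_{q,B}\big),\qquad \|f\|_{q,B_{\rho/2}}\leq2^{n/q}\|f\|_{q,B_\rho}.
\end{equation}
Second, integrating \eqref{ellip} along a segment gives
\begin{equation}\label{mono}
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle\geq\Lambda^{-1}(s+|\xi|+|\eta|)^{-q}|\xi-\eta|^2,
\end{equation}
where the right-hand side is read as $0$ if $\xi=\eta$. Third, for $X,Y,b\in[0,\infty)$,
\begin{equation}\label{absorb}
X\leq b(X+Y)^q\quad\Longrightarrow\quad X\leq2bY^q+(2b)^{\frac1{p-1}},
\end{equation}
because $(X+Y)^q\leq2\max\{X,Y\}^q$ and $1-q=p-1$.

Fix $B_r\Subset\Omega$, and let $w\in u+W_0^{1,p}(B_r)$ be the solution of
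$$
\operatorname{div}(A(x,\nabla w))=0\quad\text{in }B_r.
$$
The next estimate appears in \cite[Lemma 3.2]{DZ} and goes back to \cite[Lemma 2.2]{NP19}. As in those papers, we combine the truncation method of \cite{BBG} with the Sobolev inequality in $W_0^{1,1}$. The proof is shortened by keeping $|\nabla w|$ in the weight until the last line.

\begin{lemma}\label{uw}
We have
$$
\|\nabla u-\nabla w\|_{q,B_r}\leq Cm(r)\big\||\nabla u|+s\big\|_{q,B_r}^{q}+Cm(r)^{\frac1{p-1}}.
$$
\end{lemma}

\begin{proof}
After the rescaling $u\mapsto u(x_0+r\,\cdot)/r$ we may assume $r=1$. Put
$$
h=u-w,\qquad G=s+|\nabla u|+|\nabla w|,\qquad \lambda=m(1)\int_{B_1}G^q,
$$
and let $h_k=\max\{-k,\min\{h,k\}\}$ for $k>0$. The function $h_k$ is a $W^{1,p}$ limit of functions in $C_0^\infty(B_1)$ bounded by $k$ in absolute value. Testing the equations for $u$ and $w$ with these functions and using \eqref{mono}, we get $\int_{B_1}G^{-q}|\nabla h_k|^2\leq\Lambda k\,m(1)$. By the Cauchy--Schwarz inequality,
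$$
\int_{B_1}|\nabla h_k|\leq(\Lambda k\lambda)^{1/2}.
$$
If $\lambda=0$ then $h=0$, so let $\lambda>0$. Sobolev's inequality for $h_k$ gives $k|\{|h|\geq k\}|^{\frac{n-1}{n}}\leq C(k\lambda)^{1/2}$. Hence, for $t>0$,
$$
|\{|\nabla h|>t\}|\leq|\{|h|\geq k\}|+\frac1t\int_{B_1}|\nabla h_k|\leq C\Big(\frac\lambda k\Big)^{\frac{n}{2n-2}}+C\,\frac{(k\lambda)^{1/2}}{t}.
$$
For $k=\lambda(t/\lambda)^{\frac{2n-2}{2n-1}}$ the right-hand side is $C(\lambda/t)^{\frac{n}{2n-1}}$. Since $q<\frac{n}{2n-1}$,
$$
\int_{B_1}|\nabla h|^q\leq|B_1|\lambda^q+C\int_\lambda^\infty t^{q-1}(\lambda/t)^{\frac n{2n-1}}\,dt\leq C\lambda^q.
$$
As $G\leq|\nabla h|+2(|\nabla u|+s)$, this yields
$$
\|\nabla h\|_{q,B_1}\leq C\lambda\leq Cm(1)\Big(\|\nabla h\|_{q,B_1}+\big\||\nabla u|+s\big\|_{q,B_1}\Big)^q,
$$
and \eqref{absorb} finishes the proof.
\end{proof}

We also need a standard reverse H\"older inequality (cf. \cite[Chapter 6]{Giu}). No integrability beyond the exponent $p$ is required.

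\begin{lemma}\label{rh}
We have $\big\||\nabla w|+s\big\|_{p,B_{r/2}}\leq C\big\||\nabla w|+s\big\|_{q,B_r}$.
\end{lemma}

\begin{proof}
Again let $r=1$, and put $W=|\nabla w|+s$. By \eqref{mono} with $\eta=0$, \eqref{growth} and Young's inequality, $\langle A(x,\nabla w),\nabla w\rangle\geq C^{-1}W^p-Cs^p$. Let $\frac12\leq\rho<\tau<1$. Take $\zeta\in C_0^\infty(B_\tau)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B_\rho$ and $|\nabla\zeta|\leq2/(\tau-\rho)$, and let $\bar w$ be the mean of $w$ on $B_\tau$. Testing with $\zeta^p(w-\bar w)$, and then using the Sobolev--Poincar\'e inequality with $t=\max\{1,\frac{np}{n+p}\}$, we get
$$
\|W\|_{L^p(B_\rho)}\leq\frac{C}{\tau-\rho}\|w-\bar w\|_{L^p(B_\tau)}+Cs\leq\frac{C}{\tau-\rho}\|W\|_{L^t(B_\tau)}.
$$
Since $q<t<p$, we have $\frac1t=\frac\theta q+\frac{1-\theta}p$ for some $\theta\in(0,1)$. The inequalities of H\"older and Young give
$$
\|W\|_{L^p(B_\rho)}\leq\tfrac12\|W\|_{L^p(B_\tau)}+C(\tau-\rho)^{-1/\theta}\|W\|_{L^q(B_1)}.
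$$
Iterate this along the radii $1-\frac12(3/4)^{i\theta}$, $i\geq0$. As $W\in L^p(B_1)$, we obtain $\|W\|_{L^p(B_{1/2})}\leq C\sum_{i\geq0}(2/3)^i\,\|W\|_{L^q(B_1)}$.
\end{proof}

Next we freeze the coefficients, and smooth them at the same time. For $0<\varepsilon<1$ let $A_\varepsilon$ be the convolution of $A(x_0,\cdot)$ with a standard mollifier supported in $\{|\xi|\leq\varepsilon\}$. Then $A_\varepsilon\to A(x_0,\cdot)$ pointwise as $\varepsilon\to0$.

Moreover, $A_\varepsilon$ satisfies \eqref{A0} with $\sigma=s+\varepsilon$ and $L=L(n,p,\Lambda)$. The first and third conditions hold because $(s^2+|\xi'|^2)^{1/2}\leq\sigma+|\xi|$ when $|\xi'-\xi|\leq\varepsilon$. For the second, note that
$$
|DA_\varepsilon(\xi)|\leq C\fint_{\{|\xi'-\xi|<\varepsilon\}}(s+|\xi'|)^{p-2}\,d\xi'.
$$
If $\sigma+|\xi|\geq3\varepsilon$, then $s+|\xi'|\geq(\sigma+|\xi|)/3$ in this integral. Otherwise the average is at most $C\varepsilon^{-n}\int_{\{|\xi'|<3\varepsilon\}}|\xi'|^{p-2}d\xi'\leq C\varepsilon^{p-2}\leq C(\sigma+|\xi|)^{p-2}$.

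Let $v_\varepsilon\in w+W_0^{1,p}(B_{r/2})$ be the solution of
$$
\operatorname{div}A_\varepsilon(\nabla v_\varepsilon)=0\quad\text{in }B_{r/2}.
$$
It is compared with $w$ by the usual energy argument (cf. \cite{DM}).

\begin{lemma}\label{wv}
We have $\displaystyle\limsup_{\varepsilon\to0}\|\nabla w-\nabla v_\varepsilon\|_{q,B_{r/2}}\leq C\omega(r)\big\||\nabla w|+s\big\|_{q,B_r}$.
\end{lemma}

\begin{proof}
Write $B=B_{r/2}$, $p'=\frac p{p-1}$, $h=w-v_\varepsilon$, $G=\sigma+|\nabla w|+|\nabla v_\varepsilon|$, and
$$
f_\varepsilon=A_\varepsilon(\nabla w)-A(x,\nabla w),\qquad X_\varepsilon=\|\nabla h\|_{p,B},\qquad Y=\big\||\nabla w|+s\big\|_{p,B}.
$$
Inequality \eqref{mono} holds for $A_\varepsilon$ with $\sigma,L$ in place of $s,\Lambda$. Testing the equations for $w$ and $v_\varepsilon$ with $h$, we find
$$
\fint_BG^{-q}|\nabla h|^2\leq L\fint_B\langle A_\varepsilon(\nabla w)-A_\varepsilon(\nabla v_\varepsilon),\nabla h\rangle=L\fint_B\langle f_\varepsilon,\nabla h\rangle\leq L\|f_\varepsilon\|_{p',B}X_\varepsilon.
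$$
By H\"older's inequality, $X_\varepsilon^2\leq\|G\|_{p,B}^q\fint_BG^{-q}|\nabla h|^2$. Hence
$$
X_\varepsilon\leq C\|f_\varepsilon\|_{p',B}(X_\varepsilon+Y+\varepsilon)^q.
$$
Dominated convergence and \eqref{cont} give $\lim_{\varepsilon\to0}\|f_\varepsilon\|_{p',B}\leq\Lambda\omega(r)Y^{p-1}$. By \eqref{absorb}, and since $\omega\leq1$,
$$
\limsup_{\varepsilon\to0}X_\varepsilon\leq C\big(\omega(r)+\omega(r)^{\frac1{p-1}}\big)Y\leq C\omega(r)Y.
$$
It remains to use $\|\nabla h\|_{q,B}\leq X_\varepsilon$ and Lemma \ref{rh}.
\end{proof}

We come to the main step. Let $C_0=C_0(n,L,q)$ be the constant of Theorem \ref{mean}; it does not depend on $\varepsilon$. For $B_\rho\Subset\Omega$ define
$$
N(\rho)=\inf_{k\geq s}\Big\{k+K\big\|(|\nabla u|-k)_+\big\|_{q,B_\rho}\Big\},\qquad K=2^{(n+1)/q}C_0.
$$
Then
\begin{equation}\label{equiv}
C^{-1}\big\||\nabla u|+s\big\|_{q,B_\rho}\leq N(\rho)\leq C\big\||\nabla u|+s\big\|_{q,B_\rho}.
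\end{equation}
For the upper bound take $k=s$. For the lower bound use \eqref{quasi} and the inequality $|\nabla u|+s\leq2k+(|\nabla u|-k)_+$, valid for $k\geq s$.

\begin{proposition}\label{step}
For every $B_r\Subset\Omega$,
\begin{equation}\label{rec}
N(r/4)^{p-1}\leq(1+C\omega(r))N(r)^{p-1}+Cm(r).
\end{equation}
\end{proposition}

\begin{proof}
Let $e_\varepsilon=\|\nabla u-\nabla v_\varepsilon\|_{q,B_{r/2}}$. Given $k\geq s$, raise it to the level
$$
k'=k+C_0\big\|(|\nabla v_\varepsilon|-k)_+\big\|_{q,B_{r/2}}.
$$
By Theorem \ref{mean}, $|\nabla v_\varepsilon|\leq k'$ a.e. in $B_{r/4}$, so $(|\nabla u|-k')_+\leq|\nabla u-\nabla v_\varepsilon|$ there. Using $k'$ in the definition of $N(r/4)$, we obtain
$$
N(r/4)\leq k'+Ce_\varepsilon.
$$
On the other hand, $(|\nabla v_\varepsilon|-k)_+\leq(|\nabla u|-k)_++|\nabla u-\nabla v_\varepsilon|$. By \eqref{quasi} and the choice of $K$,
$$
k'\leq k+K\big\|(|\nabla u|-k)_+\big\|_{q,B_r}+Ce_\varepsilon.
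$$
Combining the two bounds and taking the infimum over $k$ gives
$$
N(r/4)\leq N(r)+Ce_\varepsilon.
$$

Now let $\varepsilon\to0$. By \eqref{quasi}, Lemma \ref{wv} and $\omega\leq1$,
$$
\limsup_{\varepsilon\to0}e_\varepsilon\leq C\|\nabla u-\nabla w\|_{q,B_r}+C\omega(r)\big\||\nabla u|+s\big\|_{q,B_r}.
$$
Lemma \ref{uw} and \eqref{equiv} then show that
$$
N(r/4)\leq(1+C\omega(r))N(r)+Cm(r)N(r)^{2-p}+Cm(r)^{\frac1{p-1}}.
$$
If $N(r)=0$, this is \eqref{rec}. Otherwise the first two terms on the right add up to $TN(r)$, where $T=1+C\omega(r)+Cm(r)N(r)^{1-p}\geq1$. Since $t\mapsto t^{p-1}$ is subadditive and $T^{p-1}\leq T$, we get $N(r/4)^{p-1}\leq TN(r)^{p-1}+Cm(r)$, which is \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Take $x_0=x$ and $r_j=4^{-j}R/2$, $j\geq0$. The intervals $(r_j,2r_j)$ are disjoint and lie in $(0,R)$. For $t\in(r_j,2r_j)$ we have $\omega(r_j)\leq\omega(t)$ and $m(r_j)\leq2^{n-1}m(t)$. Therefore
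$$
\sum_{j\geq0}\omega(r_j)\leq CD_R,\qquad \sum_{j\geq0}m(r_j)\leq C\,{\bf I}_1^R(|\mu|)(x).
$$
Iterating \eqref{rec} and using $1+t\leq e^t$, we get for every $j$
$$
N(r_j)^{p-1}\leq e^{CD_R}\Big(N(R/2)^{p-1}+C\,{\bf I}_1^R(|\mu|)(x)\Big).
$$
By \eqref{equiv} and \eqref{quasi}, $N(R/2)\leq C\||\nabla u|+s\|_{q,B_R}$. Since $x$ is a Lebesgue point of $\nabla u$, \eqref{equiv} also gives
$$
|\nabla u(x)|=\lim_{j\to\infty}\|\nabla u\|_{q,B_{r_j}}\leq C\sup_jN(r_j),
$$
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $q<\frac n{2n-1}<\gamma_0<1$, and constants may also depend on $\gamma_0$. We apply Theorem \ref{riesz} in $B_{R/2}$, with $x_0=x$. Since $\omega\leq\omega^{\gamma_0}\leq1$, we have $D_{R/2}\leq D+\max\{0,\log R\}$. By H\"older's inequality, $\||\nabla u|+s\|_{q,B_{R/2}}\leq C\||\nabla u|+s\|_{\gamma_0,B_R}$. Finally, let $P={\bf P}^R_{\gamma_0}(|\mu|)(x)$. For $t\leq R/2$ we have $m(t)^{\gamma_0}\leq C\int_t^{2t}m(\tau)^{\gamma_0}\frac{d\tau}\tau\leq CP$, and so
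$$
{\bf I}_1^{R/2}(|\mu|)(x)\leq(CP)^{\frac{1-\gamma_0}{\gamma_0}}\int_0^{R/2}m(t)^{\gamma_0}\frac{dt}t\leq CP^{\frac1{\gamma_0}}.
$$
These three bounds give both assertions of the theorem.
\end{proof}

\begin{remark}\label{large}\rm
A factor growing like a power of $R$ cannot be avoided in \eqref{wolff} when $R>1$, since $D$ carries no information about large scales. To see this, let $\delta>0$ be small, let $\langle x\rangle=(1+|x|^2)^{1/2}$, and put
\begin{gather*}
u=x_1\langle x\rangle^{-\delta},\qquad F=|\nabla u|^{p-2}\nabla u,\\
\psi=x_2\langle x\rangle^{-\delta(p-1)},\qquad V=(\partial_2\psi,-\partial_1\psi,0,\dots,0).
\end{gather*}
Both $F$ and $V$ have the form $\langle x\rangle^{-\delta(p-1)}(e_1+O(\delta))$, where $e_1=(1,0,\dots,0)$ and $O(\delta)$ refers to the norm of $W^{1,\infty}(\mathbb{R}^n)$. Hence the matrix $M=I+|F|^{-2}(V-F)F^{T}$ is $I+O(\delta)$ in that norm, and $MF=V$.

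For small $\delta$, the field $A(x,\xi)=|\xi|^{p-2}M(x)\xi$ satisfies \eqref{growth}--\eqref{cont} with $s=0$, $\Lambda=\Lambda(n,p)$ and $\omega(t)=\min\{t,1\}$. It also inherits from $|\xi|^{p-2}\xi$ the H\"older condition on $D_\xi A$ used in \cite[Section 2]{NP}. We have $\operatorname{div}(A(x,\nabla u))=\operatorname{div}V=0$ in $\mathbb{R}^n$ and $|\nabla u(0)|=1$, whereas $\|\nabla u\|_{\gamma_0,B_R(0)}\leq CR^{-\delta}$ for all $R>1$.
\end{remark}

\end{document}
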